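\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rm}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\one}{\mathbf 1}
\newcommand{\sm}{\mathsf m}
\newcommand{\sT}{\mathsf T}
\newcommand{\sV}{\mathsf V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}

\title{Compound Gaussian speckle and irreducible scintillation\\ in random media with steep spectra}
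\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the high frequency limit of the It\^o-Schr\"odinger equation in a fixed random medium whose power spectrum decays like $|q|^{-d-\alpha}$ with $2<\alpha<4$. Speckle is fully developed, but the Gaussian conjecture fails. The field is Gaussian only conditionally on the medium, and the intensity is an exponential variable multiplied by the random density of a cloud of spontaneously splitting rays. The scintillation index of a coherent beam saturates strictly above one. For partially coherent beams, it has a positive floor that neither a short coherence length nor a slow detector removes.
\end{abstract}

\section{Introduction}

Two models of strongly scattered light coexist in the physical literature. In the first, the field is circular complex Gaussian and the intensity is exponential. The scintillation index, which is the variance of the intensity normalized by its squared mean, then equals one \cite{Goodman}. In the second, exponential speckle is multiplied by an independent large scale factor attributed to refraction. This compound model underlies the $K$ and gamma-gamma distributions used in radar and optical communication \cite{JP,AAP,AP}. The distinction matters for partially coherent sources, which are designed to average out speckle and need not average out the second factor.

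Mathematical work on fully developed speckle has supported the first model, often called the Gaussian conjecture. In weak-coupling regimes, fourth moments were computed in \cite{GS16} and Gaussian limits were proved in \cite{GK,BN1,BN3,BN4}. Partially coherent sources were treated in \cite{GS22} and, for moments of all orders, by Bal and Nair in \cite{BN2}, which is our starting point. In the diffusive regime of \cite{BN2}, the limiting energy density is deterministic, and scintillation disappears when the coherence length and coherence time of the source both tend to zero. The classical exception to the conjecture, spot dancing \cite{DP}, concerns the random displacement of a beam that has no speckle.

A different behavior has long been predicted for media with a steep power law spectrum, which have been proposed for the ionosphere and the interstellar plasma. Formal calculations for a thin phase screen indicate that the scintillation index then saturates above one \cite{Rino,JJ,GN}. We are not aware of a proof of this prediction in an extended medium, or of a derivation from a wave equation of a compound law whose modulation is created by the medium. The goal of this paper is to provide both.

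Let $z>0$ be the distance along the beam axis and $x\in\Rm^d$ the lateral variable, with $d=2$ in applications. For a refractive index $n^2=1+\nu$, the paraxial envelope of a wave with wavenumber $k_0$ solves
\[
 \big(2ik_0\partial_z+\Delta_x+k_0^2\nu(z,x)\big)u=0 .
\]
When $\nu$ decorrelates rapidly in $z$, the term $\frac12\nu\,\dd z$ is replaced by the increment of a Brownian field $B$, which yields the It\^o-Schr\"odinger equation \cite{DP,GS09}. We keep $B$ and $z$ fixed and let $k_0\to\infty$. No weak-coupling assumption is made. We prove that the field converges to a conditionally Gaussian field, identify its random covariance, and show that its variance is never deterministic. The result holds in every dimension and at every point, for beams and plane waves. A version for matrix elements of the propagator also covers sources concentrated at one point of phase space.

For the spectra we consider, the refractive force is H\"older but not Lipschitz continuous, so the standard theory of Wigner measures \cite{LP} does not identify even the macroscopic limit. Fannjiang \cite{Fann} derived the relevant stochastic Liouville equation, in a weak topology, for mixed states with a square integrable Wigner function. We show that coherent sources converge to a solution of the same equation, and that a single ray splits at once into a cloud with a density. Such spontaneous stochasticity is known for first order flows in rough velocity fields \cite{BGK,LJR}. Its wave analogue was studied for a deterministic cusp potential in \cite{AtP,ED}.

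The proof has three steps. The first is a bound on fourth moments, uniform in the frequency and in the source. It combines a hypoelliptic estimate with an iteration in the spirit of Nash \cite{Nash}; closed two-point equations play a similar role for the Kraichnan model in \cite{Rowan,GGM}. The second step shows that a source with many incoherent modes has no speckle, so that its pointwise intensity converges to the ray density. The third step writes the field of a coherent source as a martingale driven by a vanishing fraction of the medium. The quadratic variation of this martingale is the intensity of a partially coherent source, to which the second step applies. Martingales were used to prove Gaussianity in the weak-coupling regime in \cite{GK}. No moment of order higher than four is computed.

The paper is organized as follows. Section \ref{sec:model} describes the model, Section \ref{sec:main} states the results, and Section \ref{sec:interp} interprets them. Second and fourth moments are analyzed in Sections \ref{sec:two} and \ref{sec:four}. The ray density is constructed in Section \ref{sec:rays}, and the limiting distributions are obtained in Section \ref{sec:law}. Section \ref{sec:concl} lists remaining questions. Two auxiliary estimates are proved in the appendices.

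\section{Description of the wavefield and of the rays}\label{sec:model}

With $\eps=1/k_0\in(0,\frac12]$, the wave field solves
\begin{equation}\label{eq:IS}
 \dd u^\eps=\frac{i\eps}{2}\Delta_xu^\eps\,\dd z-\frac{R(0)}{2\eps^2}u^\eps\,\dd z+\frac i\eps u^\eps\,\dd B(z,x).
\end{equation}
Here $B(z,x)=\int e^{iq\cdot x}\hat B(z,\dd q)$ is a real centered Gaussian field with
\[
 \E B(z,x)B(z',x')=\min(z,z')R(x-x'),\qquad R(x)=\int_{\Rm^d}e^{iq\cdot x}\Phi(q)\,\dd q .
\]
We denote by $\mathcal F$ the $\sigma$-algebra generated by $B$, and write $\langle q\rangle=(1+|q|^2)^{1/2}$.

\begin{hypothesis}[Steep spectrum]\label{hyp}
The spectrum $\Phi$ is even and independent of $\eps$. For some $2<\alpha<4$ and $c,C>0$,
\[
 c\langle q\rangle^{-d-\alpha}\le\Phi(q)\le C\langle q\rangle^{-d-\alpha},\qquad q\in\Rm^d .
\]
\end{hypothesis}
This is assumed throughout. The matrix $\Sigma=\int q\otimes q\,\Phi(q)\dd q$ is then finite and positive definite. Constants $c,C$ may depend on $\Phi$, on fixed distances and on bounds for the data, but never on $\eps$.

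\paragraph{The propagator.}
Equation \eqref{eq:IS} is well posed in $L^2(\Rm^d)$ and preserves the norm \cite{DP}. With $U_0(z)=e^{i\eps z\Delta/2}$, its propagator from $s$ to $z$ is the Wiener series
\[
 U(z,s)=e^{-\frac{R(0)(z-s)}{2\eps^2}}\sum_{n\ge0}\Big(\frac i\eps\Big)^n\int_{s<t_1<\dots<t_n<z}U_0(z-t_n)\,\dd B(t_n)\cdots \dd B(t_1)\,U_0(t_1-s).
\]
Transposing the series gives \emph{reciprocity}: $U(z,s)^{\mathrm t}$ is the propagator over a distance $z-s$ in the reversed medium $t\mapsto B(z)-B(z-t)$, which has the law of $B$. In particular $U(z,s)$ is unitary. We write $U(z)=U(z,0)$.

\paragraph{Sources and detectors.}
Phase space points are $\zeta=(x,p)$, with dual variables $\xi=(k,y)$. For a measure $\mu$ on $\Rm^{2d}$ and a trace class operator $\gamma$, we set $D=-i\nabla$ and
\[
 \hat\mu(\xi)=\int e^{i(y\cdot p-k\cdot x)}\mu(\dd\zeta),\qquad W(\xi)=e^{i(y\cdot\eps D-k\cdot x)},\qquad \chi_\gamma(\xi)=\tr(\gamma W(\xi)).
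\]
Thus $\chi_\gamma(k,y)=\int e^{-ik\cdot x}\gamma(x+\frac{\eps y}2,x-\frac{\eps y}2)\dd x$ is the Fourier transform of the Wigner function of $\gamma$, and
\begin{equation}\label{eq:pars}
 (2\pi\eps)^{-d}\tr(A\gamma)=(2\pi)^{-2d}\int\chi_\gamma(\xi)\chi_A(-\xi)\,\dd\xi .
\end{equation}
We write $\|\cdot\|$ for $L^2$ norms in the deterministic variables, and $\|\cdot\|_1$, $\|\cdot\|_{\HS}$ for the trace and Hilbert-Schmidt norms. Scalar products are antilinear in the first argument.

A family $\gamma^\eps$ of nonnegative, possibly random, trace class operators is \emph{admissible with limit $\mu$} if
\begin{equation}\label{eq:adm}
 \tr\gamma^\eps\le C\ \text{ a.s.},\qquad \E\tr\big(\gamma^\eps(|x|^2+|\eps D|^2)\big)\le C,
\end{equation}
and $\chi_{\gamma^\eps}(\xi)\to\hat\mu(\xi)$ in probability for each $\xi$, with $\mu$ deterministic. Such a $\mu$ is nonnegative and finite, with finite second moment. The family is \emph{incoherent} if moreover $\E\|\gamma^\eps\|_{\HS}^2\to0$. This means that the number of modes tends to infinity, however slowly.

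A finite collection of deterministic functions $f_j^\eps$ is \emph{admissible with limits $\mu_{jj'}$} if $\|\langle x\rangle f^\eps_j\|+\|\eps\nabla f_j^\eps\|\le C$ and $\langle f^\eps_{j'},W(\xi)f_j^\eps\rangle\to\hat\mu_{jj'}(\xi)$ for each $\xi$. For fixed Schwartz functions, $\mu_{jj'}=f_j\bar f_{j'}\dd x\otimes\delta_0(\dd p)$. Wave packets and WKB states are other examples.

\paragraph{The ray equation.}
Rays formally solve $\dd X=P\,\dd z$, $\dd P=\nabla B(\dd z,X)$. Their phase space density solves the It\^o-Liouville equation
\begin{equation}\label{eq:liou}
 \dd w+p\cdot\nabla_xw\,\dd z+\nabla_pw\cdot\nabla B(\dd z,x)=\tfrac12\nabla_p\cdot\Sigma\nabla_pw\,\dd z .
\end{equation}
To give it a meaning, define $\mathsf s_\eps(t)=\frac2\eps\sin\frac{\eps t}2$, $\mathsf s_0(t)=t$, and $\lambda_\eps(y)=\int\mathsf s_\eps(q\cdot y)^2\Phi(q)\dd q$. Then $\lambda_\eps(y)\le\lambda_0(y)=y\cdot\Sigma y$. For $\eps\ge0$, consider
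\begin{equation}\label{eq:mild}
 \chi(z,k,y)=e_\eps(z_0)\chi(z_0,k,y_{z_0})-\int_{z_0}^z\int_{\Rm^d}e_\eps(s)\,\mathsf s_\eps(q\cdot y_s)\,\chi(s,k-q,y_s)\,\hat B(\dd s,\dd q),
\end{equation}
where $y_s=y-(z-s)k$ and $e_\eps(s)=\exp(-\frac12\int_s^z\lambda_\eps(y_t)\dd t)$. For $\eps=0$, this is the mild form of \eqref{eq:liou} for $\chi=\hat w$. A \emph{regular solution with data $\mu$} is an adapted solution of \eqref{eq:mild} with $\eps=z_0=0$ and $\chi(0)=\hat\mu$ that is bounded and continuous with values in $L^2(\Omega)$, and such that $\E|\chi(z,\xi)|^2\to0$ as $|\xi|\to\infty$ for every $z>0$.

\paragraph{Intensity and scintillation for partially coherent beams.}
As in \cite{BN2}, a partially coherent source $u_0(x;t)$ is a circular complex Gaussian process, independent of $B$, with
\begin{equation}\label{eq:source}
 \E u_0(x;t)\bar u_0(x';t')=F(t-t')J(x,x'),\qquad 0\not\equiv J\in\mathcal S(\Rm^{2d}).
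\end{equation}
The function $F$ is real and continuous with $F(0)=1$, and the medium is frozen in $t$. A detector with response time $\sT$ records $I^\eps_\sT(z,r)=\frac1\sT\int_0^\sT|u^\eps(z,r;t)|^2\dd t$. We set
\[
 \mathsf S^\eps_\sT=\frac{\Var I_\sT^\eps}{(\E I^\eps_\sT)^2},\qquad F_\sT=\frac1{\sT^2}\int_{[0,\sT]^2}F(t-t')^2\dd t\,\dd t' .
\]
For a deterministic source, we write $I^\eps=|u^\eps(z,r)|^2$ and denote its scintillation index by $\mathsf S^\eps$.

\section{Main results}\label{sec:main}

The distance $z>0$ is fixed and all limits are as $\eps\to0$. We say that $Z^\eps$ converges \emph{stably} to $Z$ if $\E[\mathsf H\Psi(Z^\eps)]\to\E[\mathsf H\Psi(Z)]$ for all bounded continuous $\Psi$ and all bounded $\mathcal F$-measurable $\mathsf H$. Theorem \ref{thm:ray} constructs the ray density. Theorems \ref{thm:prop} and \ref{thm:field} give the limiting law of the field, and Theorem \ref{thm:random} shows that this law is not Gaussian.

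\begin{theorem}[Ray density]\label{thm:ray}
There is a nonnegative $\mathcal F$-measurable random field $K_z(\zeta;\zeta')$, bounded and continuous from $\Rm^{4d}$ to $L^2(\Omega)$, such that $K_z(\zeta;\cdot)$ is a.s.\ a probability density for each $\zeta$. It has the following properties for every admissible family $\gamma^\eps$ with limit $\mu$ that is independent of $B$.
\begin{enumerate}
\item[(i)] The Fourier transform $\chi(z,\xi)$ of $\int K_z(\zeta;\cdot)\mu(\dd\zeta)$ is the unique regular solution with data $\mu$, and $\chi_{U(z)\gamma^\eps U(z)^*}(\xi)\to\chi(z,\xi)$ in $L^2(\Omega)$.
\item[(ii)] If $\gamma^\eps$ is incoherent and $A^\eps$ is deterministic and admissible with limit $\nu$, then in $L^2(\Omega)$,
\[
 (2\pi\eps)^{-d}\tr\big(A^\eps U(z)\gamma^\eps U(z)^*\big)\to K_z[\mu,\nu]:=\iint K_z(\zeta;\zeta')\,\mu(\dd\zeta)\nu(\dd\zeta').
\]
\end{enumerate}
\end{theorem}

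\begin{theorem}[Limit of the propagator]\label{thm:prop}
Let $(f^\eps_j)$ and $(g^\eps_l)$ be admissible with limits $\mu_{jj'}$ and $\nu_{ll'}$. Then
\[
 Z^\eps_{jl}=(2\pi\eps)^{-d/2}\langle g_l^\eps,U(z)f_j^\eps\rangle
\]
converges stably to a vector $(Z_{jl})$ which, conditionally on $\mathcal F$, is circular complex Gaussian with
\[
 \E\big[Z_{jl}\bar Z_{j'l'}\,\big|\,\mathcal F\big]=K_z[\mu_{jj'},\nu_{l'l}].
\]
The variables $|Z_{jl}^\eps|^4$ are uniformly integrable.
\end{theorem}

We next consider point values. The incident profile $f$ belongs to $\mathcal S(\Rm^d)\oplus\mathbb C$, which contains the beams and the plane wave $f\equiv1$. The corresponding solution $u_f^\eps(z,x)$ is defined at each point as an element of $L^2(\Omega)$; see Section \ref{sec:points}.

\begin{theorem}[Compound Gaussian speckle]\label{thm:field}
The finite dimensional distributions of $(f,r,x)\mapsto u_f^\eps(z,r+\eps x)$ converge stably to those of
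\begin{equation}\label{eq:limit}
 \phi_f(z,r,x)=\int_{\Rm^{2d}}e^{ip\cdot x}f(x')\sqrt{K_z(x',0;r,p)}\;\mathcal W_r(\dd x',\dd p).
\end{equation}
The $\mathcal W_r$ are standard circular complex white noises, independent of $B$ and of each other. Moments up to order two converge. For Schwartz profiles and $d<\alpha$, in particular for $d=1,2$, moments up to order four converge.
\end{theorem}

For a nonnegative measure $\mu$, define the ray density at $r$ and its normalized variance by
\[
 \rho_\mu(z,r)=\iint K_z(\zeta;r,p)\,\dd p\,\mu(\dd\zeta),\qquad \sV_\mu(z,r)=\frac{\Var\rho_\mu(z,r)}{(\E\rho_\mu(z,r))^2}\in[0,\infty].
\]

\begin{theorem}[The ray density is random]\label{thm:random}
Let $\mu\ne0$ be finite, or of the form $|f|^2\dd x\otimes\delta_0$ with $f$ bounded. Then $0<\E\rho_\mu(z,r)<\infty$ and $\sV_\mu(z,r)>0$ for all $z>0$ and $r\in\Rm^d$. For the plane wave, $\E\rho_\mu=1$ and
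\begin{equation}\label{eq:lower}
 \sV_\mu\ge\int_0^z\int_{\Rm^d}\tau^2|q|^4\,e^{-\tau^2(z-\frac23\tau)\,q\cdot\Sigma q}\,\Phi(q)\,\dd q\,\dd\tau .
\end{equation}
\end{theorem}

\begin{corollary}[Intensity distribution]\label{cor:int}
Let $f\ne0$, $\mu=|f|^2\dd x\otimes\delta_0$ and $\rho=\rho_\mu$. Then $I^\eps(z,r)$ converges stably to $\rho(z,r)\mathsf E$, where $\mathsf E$ is a standard exponential variable independent of $B$. This law is not exponential, and
\[
 \liminf_{\eps\to0}\mathsf S^\eps\ge1+2\sV_\mu>1 .
\]
If $f\in\mathcal S$ and $d<\alpha$, then $\mathsf S^\eps\to1+2\sV_\mu<\infty$. For every bounded open set $\mathcal O$ and bounded continuous $\Psi$, the histogram of a single speckle pattern satisfies
\begin{equation}\label{eq:hist}
 \int_{\mathcal O}\Psi(I^\eps(z,r))\,\dd r\to\int_{\mathcal O}\int_0^\infty\Psi(t\rho(z,r))e^{-t}\,\dd t\,\dd r\qquad\text{in }L^2(\Omega).
\end{equation}
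\end{corollary}

\begin{corollary}[Time averaged scintillation]\label{cor:pc}
Let $d<\alpha$ and let the source satisfy \eqref{eq:source}. Set $\varkappa(x)=\int K_z(x,0;r,p)\dd p$ and $\mu=J(x,x)\dd x\otimes\delta_0$. Then $I_\sT^\eps(z,r)$ converges in law to
\[
 \frac1\sT\int_0^\sT\Big|\int u_0(x;t)\sqrt{\varkappa(x)}\,\mathcal W(\dd x)\Big|^2\dd t,
\]
with $\mathcal W$ an independent standard circular complex white noise, and
\begin{equation}\label{eq:ST}
 \mathsf S_\sT^\eps\to(1+F_\sT)(1+\sV_\mu+\mathsf C)-1,\qquad \mathsf C=\frac{\iint|J(x,x')|^2\,\E[\varkappa(x)\varkappa(x')]\,\dd x\dd x'}{(\E\rho_\mu)^2}\in[0,1+\sV_\mu].
\end{equation}
The limit is at least $\sV_\mu>0$. For $J(x,x')=\Gamma(\frac{x+x'}2,\frac{x-x'}\theta)$, it tends to $\sV_\mu$ as $\theta\to0$ and $F_\sT\to0$.
\end{corollary}

\section{Interpretation and illustrations of the results}\label{sec:interp}

\paragraph{Strong scattering and long distances.}
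The optical depth is of order $\eps^{-2}$ and the Rytov variance is of order $\eps^{\alpha/2-2}$. Both diverge, so we are in the saturated regime, where Gaussian statistics are usually assumed. The limit is also a long distance limit. Let $v$ solve \eqref{eq:IS} with $\eps=1$ and the von K\'arm\'an spectrum $(L_0^{-2}+|q|^2)^{-(d+\alpha)/2}$. Then $v(L_0^{(4-\alpha)/3}z,L_0x)$ solves \eqref{eq:IS} with $\Phi=\langle q\rangle^{-d-\alpha}$ and $\eps=L_0^{-(2+\alpha)/3}$. Our results therefore describe waves of fixed frequency, in turbulence of fixed strength, at distances of order $L_0^{(4-\alpha)/3}$ as the outer scale $L_0$ tends to infinity.

\paragraph{The range of exponents.}
Heuristically, two rays at distance $\ell$ separate over a distance $\ell^{(4-\alpha)/3}$. When $\alpha<4$, a source therefore reaches each point along a continuum of rays. This produces Gaussian speckle, and it prevents caustics from making the second moment of $K_z$ infinite. When $\alpha>2$, the deflection of rays is dominated by the large scales of the medium. These do not average out, and they produce the factor $\rho$.

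\paragraph{Partially coherent beams.}
When $\sV_\mu$ is set to zero and $\varkappa$ is deterministic, \eqref{eq:ST} has the form found in \cite{BN2}, with values between $0$ and $3$. Here the values lie between $\sV_\mu$ and $3+4\sV_\mu$. The floor depends on the source only through its mean intensity $J(x,x)$. Angular diversity does not remove it either. The coherence function $\Gamma(\frac{x+x'}2,\frac{x-x'}\eps)$, whose coherence length is comparable to the wavelength, is the kernel of an incoherent family. By Theorem \ref{thm:ray}(ii), a slow detector then sees no speckle and records the rays within its aperture. Their total density is still random by Theorem \ref{thm:random}.

\section{Two-point statistics of the wave field}\label{sec:two}

This section uses only the upper bound on $\Phi$. Let $\gamma$ be independent of the increments of $B$ after $z_0$, and set $\gamma(z)=U(z,z_0)\gamma U(z,z_0)^*$. By It\^o's formula, its kernel solves
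\[
 \dd\gamma=\frac{i\eps}2(\Delta_x-\Delta_{x'})\gamma\,\dd z-\frac{R(0)-R(x-x')}{\eps^2}\gamma\,\dd z+\frac i\eps\gamma\,\big(\dd B(z,x)-\dd B(z,x')\big).
\]
Hence $\chi(z,\xi)=\chi_{\gamma(z)}(\xi)$ solves \eqref{eq:mild}. Taking $z_0=0$, we obtain
\begin{equation}\label{eq:mean}
 \E\chi(z,k,y)=e^{-\frac12\int_0^z\lambda_\eps(y-tk)\dd t}\;\E\chi(0,k,y-zk).
\end{equation}
Let $\mathsf P_t$ be the compound Poisson process with jumps $\eps q$ at rate $\eps^{-2}\Phi(q)\dd q$, and let $\mathsf X_z=\int_0^z\mathsf P_t\dd t$. The exponential in \eqref{eq:mean} equals $\E e^{i(y\cdot\mathsf P_z-k\cdot\mathsf X_z)}$. The averaged evolution is thus the free evolution followed by a random phase space translation $(\mathsf X_z,\mathsf P_z)$. This translation has second moments bounded uniformly in $\eps$, since $\E|\mathsf P_t|^2=t\tr\Sigma$. In particular, for $f\in\mathcal S$ and $\mathsf a\in C_c^\infty$,
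\begin{equation}\label{eq:second}
 \E\big|[\mathsf a(\eps D)U(z)f](x)\big|^2=\E\big|[\mathsf a(\eps D+\mathsf P_z)U_0(z)f](x-\mathsf X_z)\big|^2 .
\end{equation}

\begin{lemma}\label{lem:cont}
If $\gamma$ satisfies \eqref{eq:adm}, so does $\gamma(z)$ for bounded $z$. Moreover $|\chi|\le C$ and, for bounded $z,z'\ge z_0$,
\[
 \|\chi(z,\xi)-\chi(z',\xi')\|_{L^2(\Omega)}\le C|\xi-\xi'|+C\langle\xi\rangle^2|z-z'|^{1/2}.
\]
\end{lemma}
\begin{proof}
The first claim follows from unitarity and the random translation just described. The identity $W(\xi+h)=W(h/2)W(\xi)W(h/2)$ and the Cauchy-Schwarz inequality give
\[
 |\chi_\gamma(\xi+h)-\chi_\gamma(\xi)|^2\le C|h|^2\tr\gamma\;\tr\big(\gamma(|x|^2+|\eps D|^2)\big).
\]
This proves the bound in $\xi$. The bound in $z$ then follows from \eqref{eq:mild} between $z'$ and $z$, the It\^o isometry, and $\lambda_\eps(y)\le C|y|^2$.
\end{proof}

\section{Fourth moments of the wave field}\label{sec:four}

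Let $\sigma$ be a trace class operator on $L^2(\Rm^d)\otimes L^2(\Rm^d)$, and let $S$ exchange the two factors. Define
\[
 \sigma(z)=\E\big[U(z)^{\otimes2}\sigma\,U(z)^{*\otimes2}\big],\qquad \sm(z,\xi_1,\xi_2)=\tr\big(\sigma(z)\,W(\xi_1)\otimes W(\xi_2)\big).
\]
Define $\tilde\sm$ in the same way, with $\sigma(z)S$ in place of $\sigma(z)$. Both functions are bounded by $\|\sigma\|_1$. The norm $\|\sm(0)\|$ may be of order $\eps^{-d}$. The central estimate of the paper is that it becomes bounded after any positive distance.

\begin{proposition}\label{prop:four}
There is $c_0>0$ such that the following bounds hold uniformly in $\eps$.
\begin{enumerate}
\item[(a)] $\|\sm(z)\|\le C(1+z^{-2d/c_0})\|\sigma\|_1$.
\item[(b)] For $0<z_1<z_2$ and $1\le N\le1/\eps$,
\[
 \int_{z_1}^{z_2}\|\one_{|\xi_1|>3N}\sm(z)\|^2\dd z\le C(z_1,z_2)\Big(N^{-2c_0}\|\sigma\|_1^2+N^{4d}\sup_z\|\tilde\sm(z)\|_\infty^2\Big).
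\]
\item[(c)] For every trace class $\sigma'$, we have $|\tr(\sigma'\sigma(z))|\le C(z)\eps^{2d}\|\sigma\|_1\|\sigma'\|_1$, with $C(z)$ nonincreasing. In particular,
\begin{equation}\label{eq:L4}
 \|\langle g,U(z)f\rangle\|_{L^4(\Omega)}\le C\eps^{d/2}\|f\|\,\|g\| .
\end{equation}
\end{enumerate}
\end{proposition}

\subsection{The fourth moment equation}

Write the kernel of $\sigma(z)$ at the points $x_j=c_j+\eps y_j/2$ and $x_j'=c_j-\eps y_j/2$, $j=1,2$, as $m(z,a,b,x,y)$, where
\[
 a=\tfrac12(c_1+c_2),\qquad x=c_1-c_2,\qquad b=y_1+y_2,\qquad y=\tfrac12(y_1-y_2).
\]
The Fourier transform of $m$ in $(a,x)$, with dual variables $\kappa=k_1+k_2$ and $k=\frac12(k_1-k_2)$, is $\sm$. Thus $\|\sm\|=(2\pi)^d\|m\|$ and $\|\sigma(z)\|_{\HS}=\eps^d\|m(z)\|$. The closed moment equation \cite{DP,GS16} is
\begin{equation}\label{eq:four}
 \partial_zm=iHm-Vm,\qquad H=\nabla_a\cdot\nabla_b+\nabla_x\cdot\nabla_y,
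\end{equation}
with the bounded potential
\begin{align*}
 V&=\frac1{2\eps^2}\int\big|e^{iq\cdot x_1}+e^{iq\cdot x_2}-e^{iq\cdot x_1'}-e^{iq\cdot x_2'}\big|^2\Phi(q)\dd q\\
 &=\frac8{\eps^2}\int\Big(\cos^2\tfrac{\eps q\cdot b}4\sin^2\tfrac{q\cdot x}2\sin^2\tfrac{\eps q\cdot y}2+\sin^2\tfrac{\eps q\cdot b}4\cos^2\tfrac{q\cdot x}2\cos^2\tfrac{\eps q\cdot y}2\Big)\Phi(q)\dd q .
\end{align*}
Since $H$ is self-adjoint,
\begin{equation}\label{eq:energy}
 \|m(z)\|^2+2\int_{t}^z\|V^{1/2}m(s)\|^2\dd s=\|m(t)\|^2,\qquad t\le z.
\end{equation}
The kernel of $\sigma(z)S$ is $\tilde m(a,b,x,y)=m(a,b,\eps y,x/\eps)$. This involution preserves Lebesgue measure, $H$ and $V$.

\begin{lemma}\label{lem:V}
Let $\ell_-\le\ell_+$ be the numbers $\min(|x|,1)$ and $\min(\eps|y|,1)$ in increasing order, and let
\[
 v=\min(|b|,\eps^{-1})^2+\eps^{-2}\ell_-^2\ell_+^{\alpha-2}.
\]
Then $cv\le V\le Cv$. In particular $V\le C\big(|b|^2+|y|^2\min(|x|,1)^{\alpha-2}\big)$.
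\end{lemma}
\begin{proof}
For the upper bound, use $|\sin t|\le\min(1,|t|)$ and
\[
 \int\langle q\rangle^{2}\min(1,\langle q\rangle\ell_+)^2\Phi(q)\dd q\le C\ell_+^{\alpha-2}.
\]
For the lower bound, let $q$ be uniform in the ball of radius $1/\ell$, with $0<\ell\le1$. For $h\ne0$, the variable $q\cdot h$ has a density bounded by $C\ell/|h|$ on $[-|h|/\ell,|h|/\ell]$. Each of the events
\[
 |\cos q\cdot h|<\delta,\qquad |\sin q\cdot h|<\delta\min(1,|h|/\ell)
\]
therefore has probability at most $C\delta$. For a small fixed $\delta$, any three such events are avoided on half of the ball. On the ball, $\Phi\ge c\ell^{d+\alpha}$. The choice $\ell=\ell_+$ bounds the first term of $V$ from below by $c\eps^{-2}\ell_+^\alpha(\ell_-/\ell_+)^2$. The choice $\ell=1$ bounds the second by $c\min(|b|,\eps^{-1})^2$. The last claim follows from $\ell_-^2\ell_+^{\alpha-2}\le\ell_-^{\alpha-2}\ell_+^2$.
\end{proof}

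\subsection{A hypoelliptic estimate}

The potential is small in a cross with two arms, near $y=0$ and near $x=0$, which are exchanged by the involution. They correspond to the two pairings of the Gaussian summation rule. We show that damping is inefficient only for slowly varying functions carried by these arms. The tool is the following lemma, proved in Appendix \ref{app:local}.

\begin{lemma}\label{lem:local}
Let $\cP$ be a real polynomial of degree at most two on $\Rm^{n}$ with $|\nabla\cP|^2+|\nabla^2\cP|^2\ge\Theta_0^2>0$ everywhere. If $f$ and $\cP(D)f$ are in $L^2(\Rm^n)$ and $M\ge1$, then
\[
 \|\one_{|X|\le3}f\|\le CM^{-1/4}\|f\|+CM^3\Theta_0^{-1}\|\langle X\rangle^{-2}\cP(D)f\|,
\]
where $X$ is the variable in $\Rm^n$ and $C$ depends only on $n$.
\end{lemma}

Let $Q_N$ be the Fourier projection onto $|(\kappa,k)|>N$, and let $\Pi_N=\one_{|b|\le N,|y|\le N}(1-Q_N)$.

\begin{lemma}\label{lem:hypo}
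There is $c_0>0$ with the following property. If $\omega\in\Rm$, $1\le N\le1/\eps$, and $n,h\in L^2(\Rm^{4d})$ satisfy $(\omega-H)n=iVn+h$, then
\[
 \|(1-\Pi_N)n\|\le\|\Pi_N\tilde n\|+CN^{-c_0}\mathcal E,\qquad \mathcal E=\|n\|+\|V^{1/2}n\|+\|h\| .
\]
\end{lemma}
\begin{proof}
Set $Y=N^{1/4}$ and $\Lambda=Y^{(4-\alpha)/\alpha}$, so that $1\le\Lambda\le Y<\eps^{-2}$. Let $\cZ=\{v\le\Lambda\}$. By Lemma \ref{lem:V},
\begin{equation}\label{eq:h1}
 \|\one_{\cZ^c}n\|\le C\Lambda^{-1/2}\mathcal E .
\end{equation}
Write $\cZ=\cZ^+\cup\cZ^-$, where $\cZ^+=\cZ\cap\{\eps|y|\le|x|\}$ and $\cZ^-$ is its image under the involution. On $\cZ^+$ we have $|b|\le\Lambda^{1/2}$ and $|y|^2\min(|x|,1)^{\alpha-2}\le\Lambda$. Hence $\cZ^+\subset\cZ_0\cup\bigcup_{j\ge0}\cB_j$, where
\[
 \cZ_0=\{|b|\le Y,\ |y|\le Y\},\qquad \cB_j=\{|b|\le\Lambda^{1/2},\ |x|\le X_j,\ |y|\le2Y_j\},
\]
with $Y_j=2^jY$ and $X_j=(\Lambda/Y_j^2)^{1/(\alpha-2)}$.

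\emph{The boxes $\cB_j$.} Take the Fourier transform in $a$ and fix $\kappa$. Rescale $(b,x,y)$ by $(\Lambda^{1/2},X_j,Y_j)$ and call the new variable $X$. Then $\omega-H=\cP(D)$ with $|\nabla^2\cP|\ge c/(X_jY_j)$. By Lemma \ref{lem:V}, $V^{1/2}\le C\Lambda^{1/2}\langle X\rangle^2$. We apply Lemma \ref{lem:local} and integrate in $\kappa$ to get
\[
 \|\one_{\cB_j}n\|\le C\big(M^{-1/4}+M^3X_jY_j\Lambda^{1/2}\big)\mathcal E .
\]
Because $\alpha<4$, the boxes are small:
\[
 X_jY_j\Lambda^{1/2}=\big(\Lambda^{\alpha/2}Y_j^{\alpha-4}\big)^{1/(\alpha-2)}\le Y_j^{-\eta},\qquad \eta=\frac{4-\alpha}{2(\alpha-2)}>0 .
\]
Choosing $M=Y_j^{\eta/4}$ and summing gives
\begin{equation}\label{eq:h2}
 \sum_{j\ge0}\|\one_{\cB_j}n\|\le CY^{-\eta/16}\mathcal E .
\end{equation}

\emph{The arm $\cZ_0$.} Take the Fourier transform in $(a,x)$ and fix $|(\kappa,k)|>N$. In the variable $X=(b,y)/Y$, the symbol of $\omega-H$ is affine, with gradient of length at least $N/Y$. Moreover $V^{1/2}\le CY\langle X\rangle$. We apply Lemma \ref{lem:local} with $M=N^{1/8}$ and integrate in $(\kappa,k)$. Since the weight $\langle X\rangle^{-2}$ does not depend on $(a,x)$, Plancherel's theorem gives
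\begin{equation}\label{eq:h3}
 \|\one_{\cZ_0}Q_Nn\|\le C\big(M^{-1/4}+M^3Y^2N^{-1}\big)\mathcal E\le CN^{-1/32}\mathcal E .
\end{equation}

\emph{Conclusion.} The function $\tilde n$ solves the same equation with source $\tilde h$, so \eqref{eq:h2} and \eqref{eq:h3} hold for it as well. Since $(1-\Pi_N)\one_{\cZ_0}=\one_{\cZ_0}Q_N$, we have
\begin{align*}
 \|(1-\Pi_N)n\|&\le\|\one_{\cZ_0}Q_Nn\|+\|\one_{\cZ^c}n\|+\sum_j\|\one_{\cB_j}n\|+\|\one_{\cZ^-}n\|,\\
 \|\one_{\cZ^-}n\|=\|\one_{\cZ^+}\tilde n\|&\le\|\Pi_N\tilde n\|+\|\one_{\cZ_0}Q_N\tilde n\|+\sum_j\|\one_{\cB_j}\tilde n\| .
\end{align*}
Together with \eqref{eq:h1}--\eqref{eq:h3}, this proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:four}}

Let $\psi\in C_c^\infty(0,\infty)$. By \eqref{eq:four}, the Fourier transform of $\psi m$ in $z$ satisfies the equation of Lemma \ref{lem:hypo} for almost every $\omega$, with $h$ the transform of $-i\psi'm$. Write $\|\cdot\|_*$ for the $L^2$ norm in all variables including $z$. Plancherel's theorem gives
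\begin{equation}\label{eq:time}
 \|\psi(1-\Pi_N)m\|_*\le\|\psi\Pi_N\tilde m\|_*+CN^{-c_0}\big(\|\psi m\|_*+\|\psi'm\|_*+\|\psi V^{1/2}m\|_*\big).
\end{equation}
The projection $\Pi_N$ restricts $\sm$ to a set of volume $CN^{4d}$, on which $|\xi_1|\le3N$. Therefore
\begin{equation}\label{eq:low}
 \|\Pi_Nm\|\le CN^{2d}\|\sigma\|_1,\qquad \|\Pi_N\tilde m\|\le CN^{2d}\|\tilde\sm\|_\infty\le CN^{2d}\|\sigma\|_1 .
\end{equation}

(a) Take for $\psi$ a fixed bump function rescaled to $[t,t+\tau]$, with $\tau\le1$. By \eqref{eq:energy}, $\|\psi m\|_*\ge c\tau^{1/2}\|m(t+\tau)\|$, and the bracket in \eqref{eq:time} is at most $C\tau^{-1/2}\|m(t)\|$. Hence, for some $C_1\ge1$,
\[
 \|m(t+\tau)\|\le C_1N^{2d}\|\sigma\|_1+C_1N^{-c_0}\tau^{-1}\|m(t)\|,\qquad 1\le N\le1/\eps .
\]
Since $\|m\|$ is nonincreasing, we may assume $z\le1$, and we normalize $\|\sigma\|_1=1$. Set
\[
 a_j=\|m(2^{-j}z)\|,\qquad \vartheta=2^{-1-2d/c_0},\qquad N_j=\Big(\frac{2^{j+1}C_1}{\vartheta z}\Big)^{1/c_0}.
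\]
Then $a_j\le C_1N_j^{2d}+\vartheta a_{j+1}$ as long as $N_j\le1/\eps$. At the first index with $N_j>1/\eps$, we use $a_j\le\|m(0)\|\le\eps^{-d}\le N_j^{2d}$ instead. Thus
\[
 a_0\le C_1\sum_{j\ge0}\vartheta^jN_j^{2d}=2C_1N_0^{2d}=Cz^{-2d/c_0}.
\]

(b) Take $\psi=1$ on $[z_1,z_2]$, with support in $[z_1/2,2z_2]$. By \eqref{eq:energy} and (a), the bracket in \eqref{eq:time} is at most $C\|m(z_1/2)\|\le C\|\sigma\|_1$. We conclude with \eqref{eq:low}.

(c) By independence of the increments, $\tr(\sigma'\sigma(z))=\tr(\sigma''\sigma(z/2))$, where
\[
 \sigma''=\E\big[U(z,z/2)^{*\otimes2}\sigma'\,U(z,z/2)^{\otimes2}\big].
\]
By (a), $\|\sigma(z/2)\|_{\HS}\le C\eps^d\|\sigma\|_1$. By reciprocity, (a) also applies to the transpose of $\sigma''$, so $\|\sigma''\|_{\HS}\le C\eps^d\|\sigma'\|_1$. The Cauchy-Schwarz inequality concludes. For \eqref{eq:L4}, take the rank one operators associated with $f\otimes f$ and $g\otimes g$. \qed

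\section{Limiting ray density}\label{sec:rays}

We will need sources placed at a small positive distance. In this section, $z_\eps\to0$, and $\gamma^\eps$ is admissible with limit $\mu$. It is measurable at distance $z_\eps$ in a filtration for which $B$ has independent increments. We set $\gamma^\eps(s)=U(s,z_\eps)\gamma^\eps U(s,z_\eps)^*$ for $s\ge z_\eps$, $\gamma^\eps(s)=\gamma^\eps$ for $s<z_\eps$, and $\chi^\eps(s,\xi)=\chi_{\gamma^\eps(s)}(\xi)$. Proposition \ref{prop:four} is applied to $\sigma=\E[\gamma^\eps\otimes\gamma^\eps]$. Then
\begin{equation}\label{eq:mm}
 \sm(s-z_\eps,\xi_1,\xi_2)=\E[\chi^\eps(s,\xi_1)\chi^\eps(s,\xi_2)],\qquad \|\tilde\sm\|_\infty\le\E\|\gamma^\eps\|_{\HS}^2 .
\end{equation}
The second bound holds because $|\tr(\gamma W_1\gamma W_2)|\le\|\gamma\|_{\HS}^2$ for unitary $W_1,W_2$. Note also that $\chi^\eps(s,-\xi)=\overline{\chi^\eps(s,\xi)}$.

Let $\gamma_\zeta^\eps$ be the Gaussian state with characteristic function $\hat\delta_\zeta(\xi)e^{-\sqrt\eps|\xi|^2/2}$. It is nonnegative with trace one, and $\|\gamma^\eps_\zeta\|^2_{\HS}=(\sqrt\eps/2)^d$. For every finite $\mu\ge0$ with finite second moment, the deterministic family
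\begin{equation}\label{eq:toep}
 \gamma_\mu^\eps=\int\gamma_\zeta^\eps\,\mu(\dd\zeta)
\end{equation}
is admissible with limit $\mu$, and incoherent.

\begin{proposition}\label{prop:macro}
There is a unique regular solution $\chi_\mu$ with data $\mu$. It is $\mathcal F$-measurable, and $\chi^\eps(s,\xi)\to\chi_\mu(s,\xi)$ in $L^2(\Omega)$ for all $s\ge0$ and $\xi$.
\end{proposition}
\begin{proof}
Consider two admissible families with limit $\mu$, along two sequences $\eps_n,\eps'_n\to0$. Call the corresponding functions $\chi_n$ and $\chi_n'$, and let $\mathsf D_n=\E|\chi_n-\chi'_n|^2$. By Lemma \ref{lem:cont}, any subsequence has a further subsequence along which $\mathsf D_n$ converges locally uniformly to a bounded continuous function $\mathsf D$. We may assume that the moments \eqref{eq:mm} of both families converge locally uniformly too.

For $s>0$, the limits of these moments are Lipschitz in $(\xi_1,\xi_2)$. They are in $L^2$ by Proposition \ref{prop:four}(a), and so they vanish at infinity. Taking $\xi_2=-\xi_1$ shows that $\lim\E|\chi_n(s,\xi)|^2$ and $\lim\E|\chi'_n(s,\xi)|^2$ tend to zero as $|\xi|\to\infty$. The same is then true of $\mathsf D(s,\xi)$.

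Subtract the two equations \eqref{eq:mild}, started at the larger of the two initial distances. By Lemma \ref{lem:cont}, the initial terms have the same limit. Also $e_\eps\to e_0$ and $\int|\mathsf s_\eps(q\cdot y)-q\cdot y|^2\Phi\,\dd q\to0$ locally uniformly. With $\Lambda(t)=\int_0^t\lambda_0(y-t'k)\dd t'$, the It\^o isometry gives
\begin{equation}\label{eq:D}
 \mathsf D(s,k,y)=\int_0^se^{-\Lambda(t)}\int\big(q\cdot(y-tk)\big)^2\,\mathsf D(s-t,k-q,y-tk)\,\Phi(q)\,\dd q\,\dd t .
\end{equation}
The function $\Psi(\xi)=\int_0^\infty e^{-s}\mathsf D(s,\xi)\dd s$ is continuous and vanishes at infinity, so it attains its maximum. At a point of maximum, \eqref{eq:D} gives
\[
 \max\Psi\le\max\Psi\int_0^\infty e^{-t-\Lambda(t)}\Lambda'(t)\,\dd t=\max\Psi\,\Big(1-\int_0^\infty e^{-t-\Lambda(t)}\dd t\Big).
\]
Hence $\Psi=0$, and $\mathsf D=0$ by continuity.

It follows that $\chi^\eps(s,\xi)$ is Cauchy in $L^2(\Omega)$, with a limit that depends only on $\mu$. The family \eqref{eq:toep} shows that this limit is adapted to $B$. Passing to the limit in \eqref{eq:mild}, and using the decay obtained above, shows that it is a regular solution. Finally, the mean square difference of two regular solutions satisfies \eqref{eq:D} and vanishes at infinity for $s>0$. The same argument shows that it is zero.
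\end{proof}

\begin{proposition}\label{prop:self}
Let $\gamma^\eps$ be incoherent, and let $A^\eps$ be deterministic and admissible with limit $\nu$. Then $\mathsf Y^\eps=(2\pi\eps)^{-d}\tr(A^\eps\gamma^\eps(z))$ converges in $L^2(\Omega)$ to a variable $\mathsf Y(\mu,\nu)$ that depends only on $\mu$, $\nu$ and $B$.
\end{proposition}
\begin{proof}
For $z/3\le s\le2z/3$, let $\check\chi^\eps(s,\cdot)$ be the characteristic function of $U(z,s)^*A^\eps U(z,s)$. It is independent of $\chi^\eps(s,\cdot)$. Transposition changes $\chi_A(k,y)$ into $\chi_A(k,-y)$. By reciprocity, Propositions \ref{prop:four} and \ref{prop:macro} therefore apply to $\check\chi^\eps$. By \eqref{eq:pars}, for each such $s$,
\[
 \mathsf Y^\eps=(2\pi)^{-2d}\int\chi^\eps(s,\xi)\check\chi^\eps(s,-\xi)\,\dd\xi .
\]
Let $\mathsf Y^\eps_N(s)$ be the contribution of $|\xi|\le3N$. We expand the square of the remainder, use independence, and apply the Cauchy-Schwarz inequality in $(\xi_1,\xi_2)$. Proposition \ref{prop:four}(a) bounds the factor coming from $\check\chi^\eps$, so that
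\[
 \E|\mathsf Y^\eps-\mathsf Y^\eps_N(s)|^2\le C\|\one_{|\xi_1|>3N}\sm(s-z_\eps)\| .
\]
Let $\mathsf Y_N^\eps$ be the average of $\mathsf Y_N^\eps(s)$ over $s\in[z/3,2z/3]$. By Proposition \ref{prop:four}(b), \eqref{eq:mm} and incoherence,
\[
 \limsup_{\eps\to0}\E|\mathsf Y^\eps-\mathsf Y_N^\eps|^2\le CN^{-c_0}.
\]
For fixed $N$, Proposition \ref{prop:macro} and bounded convergence show that $\mathsf Y_N^\eps$ converges in $L^2(\Omega)$. Its limit depends only on $N$, $\mu$, $\nu$ and $B$. Letting $N\to\infty$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ray}]
Define $K_z(\zeta;\zeta')=\mathsf Y(\delta_\zeta,\delta_{\zeta'})$. It is the $L^2(\Omega)$ limit of
\[
 K^\eps(\zeta;\zeta')=(2\pi\eps)^{-d}\tr\big(\gamma^\eps_{\zeta'}U(z)\gamma_\zeta^\eps U(z)^*\big)\ge0,
\]
which is bounded in $L^2(\Omega)$ by Proposition \ref{prop:four}(c). Proposition \ref{prop:self} also gives $K^\eps(\zeta_\eps;\zeta'_\eps)\to K_z(\zeta;\zeta')$ whenever $(\zeta_\eps,\zeta'_\eps)\to(\zeta,\zeta')$. Hence $K_z$ is continuous with values in $L^2(\Omega)$, and we fix a jointly measurable version. Applying Propositions \ref{prop:macro} and \ref{prop:self} to the families \eqref{eq:toep}, we obtain by dominated convergence
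\begin{equation}\label{eq:lin}
 \chi_\mu=\int\chi_{\delta_\zeta}\,\mu(\dd\zeta),\qquad \mathsf Y(\mu,\nu)=K_z[\mu,\nu].
\end{equation}
This proves (ii). For $\psi\in\mathcal S(\Rm^{2d})$, we integrate \eqref{eq:pars} against $\psi(\zeta')$ and let $\eps\to0$:
\[
 \int K_z(\zeta;\zeta')\psi(\zeta')\,\dd\zeta'=(2\pi)^{-2d}\int\chi_{\delta_\zeta}(z,\xi)\hat\psi(-\xi)\,\dd\xi .
\]
Let $\psi$ be a Gaussian increasing to $1$. Since $\chi_{\delta_\zeta}(z,\cdot)$ is continuous and equals $1$ at the origin, $K_z(\zeta;\cdot)$ has mass one. Multiplying these Gaussians by plane waves shows that its Fourier transform is $\chi_{\delta_\zeta}(z,\cdot)$. With \eqref{eq:lin} and Proposition \ref{prop:macro}, this proves (i).
\end{proof}

Formula \eqref{eq:mean} also holds for $\eps=0$. For $\zeta=(x,p)$, it shows that $\E K_z(\zeta;\cdot)$ is the Gaussian density with mean $(x+zp,p)$ and covariance blocks $z^3\Sigma/3$, $z^2\Sigma/2$ and $z\Sigma$. In particular \eqref{eq:limit} is well defined, and $0<\E\rho_\mu<\infty$ in Theorem \ref{thm:random}.

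\section{Limiting distribution of the field and of the intensity}\label{sec:law}

\subsection{Proof of Theorem \ref{thm:prop}}

For later polarization, we add to the two collections the combinations $f^\eps_j+i^nf^\eps_{j'}$ and $g^\eps_l+i^ng^\eps_{l'}$, $0\le n\le3$. They remain admissible. We drop $\eps$ from the notation and write $\psi_j(s)=U(s)f_j$.

\paragraph{Step 1: a thin layer.}
Let $0<\delta<z/4$, and let $\varpi$ be the uniform probability density on the ball $|q|\le L$. Set $\hat\varpi(x)=\int e^{iq\cdot x}\varpi(q)\dd q$ and
\[
 \pi(\dd s)=\delta^{-2}e^{-(2\delta-s)/\delta^2}\one_{[\delta,2\delta]}(s)\,\dd s .
\]
The mass of $\pi$ is $1-e^{-1/\delta}$. Define
\[
 \Upsilon_j(s)=\iint\hat\varpi(x-x')^2|\psi_j(s,x)|^2|\psi_j(s,x')|^2\dd x\dd x'=\int(\varpi*\varpi)(k)\,\big|\langle\psi_j(s),W(k,0)\psi_j(s)\rangle\big|^2\dd k .
\]
By Proposition \ref{prop:macro}, $\E\Upsilon_j(s)\to\int(\varpi*\varpi)(k)\,\E|\chi_{\mu_{jj}}(s,k,0)|^2\dd k$ as $\eps\to0$. This limit tends to zero as $L\to\infty$, because $\varpi*\varpi\le CL^{-d}$ and $\chi_{\mu_{jj}}$ is regular. We can thus choose $L=L(\delta)$, and then $\delta=\delta_\eps\to0$ slowly enough, so that
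\begin{equation}\label{eq:choice}
 \int\E\Upsilon_j(s)\,\pi(\dd s)\to0\ \text{ for all }j,\qquad \eps L\to0,\qquad (\eps/\delta)^2\varpi\le\Phi .
\end{equation}

\paragraph{Step 2: the martingale.}
We enlarge the probability space by one independent white noise. On $[\delta,2\delta]$, we can then write $\dd B=\dd B'+(\eps/\delta)\dd B''$, where $B'$ and $B''$ are independent Brownian fields with spectra $\Phi-(\eps/\delta)^2\varpi$ and $\varpi$. Let $U'$ be the propagator of $B'$. For $\delta\le s\le2\delta$, let $\mathcal G_s$ be generated by the increments of $B$ outside $[\delta,2\delta]$, by all of $B'$, and by $B''$ up to $s$. It\^o's formula gives
\[
 \dd\big(U'(s,\delta)^*\psi_j\big)=U'(s,\delta)^*\Big(\frac i\delta\psi_j\,\dd B''-\frac1{2\delta^2}\psi_j\,\dd s\Big).
\]
With $\psi_j^{s,q}=U'(2\delta,s)e^{iq\cdot x}\psi_j(s)$ and $\mathcal U=U(z,2\delta)$, we deduce that
\[
 Z^\eps_{jl}=e^{-1/(2\delta)}(2\pi\eps)^{-d/2}\langle g_l,\mathcal U\,U'(2\delta,\delta)\psi_j(\delta)\rangle+M_{jl}(2\delta),
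\]
where
\[
 M_{jl}(t)=\frac i\delta(2\pi\eps)^{-d/2}\int_\delta^t\int e^{-(2\delta-s)/(2\delta^2)}\langle g_l,\mathcal U\psi_j^{s,q}\rangle\,\hat B''(\dd s,\dd q)
\]
is a continuous $\mathcal G_t$-martingale. The operator $\mathcal U$ is independent of everything before $2\delta$. By \eqref{eq:L4}, the first term in $Z_{jl}^\eps$ therefore tends to zero in $L^4(\Omega)$.

\paragraph{Step 3: the brackets.}
At $t=2\delta$, we have
\[
 [M_{jl},\bar M_{jl}]=(2\pi\eps)^{-d}\langle g_l,\mathcal U\gamma_j\,\mathcal U^*g_l\rangle,\qquad \gamma_j=\iint|\psi_j^{s,q}\rangle\langle\psi_j^{s,q}|\,\varpi(q)\,\dd q\,\pi(\dd s).
\]
This is the intensity produced by a partially coherent source $\gamma_j$ located at $2\delta$.

For fixed $s$, the $q$-integral is obtained from $|f_j\rangle\langle f_j|$ in three steps. One propagates with $U(s)$, multiplies the kernel by $\hat\varpi(x-x')$, and propagates with $U'(2\delta,s)$. The middle step shifts momenta by at most $\eps L$ and multiplies the characteristic function by $\hat\varpi(\eps y)\to1$. Lemma \ref{lem:cont} applies to both propagators, over distances at most $2\delta$. Hence $\gamma_j$ is admissible with limit $\mu_{jj}$.

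The squared Hilbert-Schmidt norm of the $q$-integral is $\Upsilon_j(s)$. Thus $\|\gamma_j\|^2_{\HS}\le\int\Upsilon_j\dd\pi$, and $\gamma_j$ is incoherent by \eqref{eq:choice}. We apply Proposition \ref{prop:self} with $z_\eps=2\delta$, together with \eqref{eq:lin}. Polarizing in $f$ and in $g$, we get
\begin{equation}\label{eq:br1}
 [M_{jl},\bar M_{j'l'}]\to K_z[\mu_{jj'},\nu_{l'l}]\quad\text{in }L^2(\Omega).
\end{equation}
The other brackets are
\[
 [M_{jl},M_{j'l'}]=-(2\pi\eps)^{-d}\langle g_l\otimes g_{l'},\mathcal U^{\otimes2}\Xi\rangle,\qquad \Xi=\iint\psi_j^{s,q}\otimes\psi_{j'}^{s,-q}\,\varpi(q)\,\dd q\,\pi(\dd s).
\]
Here the $q$-integral is $U'(2\delta,s)^{\otimes2}$ applied to $\hat\varpi(x_1-x_2)\psi_j(s,x_1)\psi_{j'}(s,x_2)$. Its squared norm is at most $(\Upsilon_j\Upsilon_{j'})^{1/2}$, since the kernel $\hat\varpi^2$ is positive definite. Proposition \ref{prop:four}(c), applied with $\sigma=\E|\Xi\rangle\langle\Xi|$, yields
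\begin{equation}\label{eq:br2}
 \E\big|[M_{jl},M_{j'l'}]\big|^2\le C\,\E\|\Xi\|^2\to0 .
\end{equation}

\paragraph{Step 4: conclusion.}
Fix complex numbers $c_{jl}$, and let $\mathsf N=\operatorname{Re}\sum c_{jl}M_{jl}$. By \eqref{eq:br1} and \eqref{eq:br2},
\[
 [\mathsf N]_{2\delta}\to\tfrac12\mathsf Q\ \text{ in }L^2(\Omega),\qquad \mathsf Q=\sum c_{jl}\bar c_{j'l'}K_z[\mu_{jj'},\nu_{l'l}]\ge0 .
\]
Let $\mathsf H$ be bounded and $\mathcal F$-measurable. Let $\mathsf H_\eps$ and $\mathsf Q_\eps$ be the conditional expectations of $\mathsf H$ and $\mathsf Q$ given the increments of $B$ after $2\delta$. They are $\mathcal G_\delta$-measurable, and they converge to $\mathsf H$ and $\mathsf Q$ by the martingale convergence theorem.

Stop $\mathsf N$ when $[\mathsf N]$ reaches $\frac12\mathsf Q_\eps+1$. This happens before $2\delta$ with probability tending to zero. The stopped process $\mathsf H_\eps\exp(i\mathsf N+\frac12[\mathsf N]-\frac14\mathsf Q_\eps)$ is a martingale, bounded uniformly in $\eps$. Equating its initial and final expectations, we obtain
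\[
 \E\big[\mathsf He^{i\mathsf N(2\delta)}\big]\to\E\big[\mathsf He^{-\mathsf Q/4}\big].
\]
This is the announced stable convergence.

For uniform integrability, let $T$ be the first time at which $[\mathsf N]$ reaches a constant $\Lambda$, with $T=2\delta$ if there is none. The Burkholder-Davis-Gundy inequality gives
\[
 \E\,\mathsf N(T)^8\le C\Lambda^4,\qquad \E\big(\mathsf N(2\delta)-\mathsf N(T)\big)^4\le C\,\E\big([\mathsf N]_{2\delta}-\Lambda\big)_+^2 .
\]
The last quantity has $\limsup$ at most $C\E(\frac12\mathsf Q-\Lambda)_+^2$ as $\eps\to0$, and this tends to zero as $\Lambda\to\infty$. \qed

\subsection{Point values and proof of Theorem \ref{thm:field}}\label{sec:points}

Let $\varphi\in C_c^\infty(\Rm^d)$ be even, with $0\le\varphi\le1$, equal to one on the unit ball and supported in $|p|\le2$. For $P,L\ge1$, set $f_L=\varphi(\cdot/L)f$ and
\[
 u^{P,L}=\varphi(\eps D/P)\,U(z)f_L .
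\]
The Fourier transforms of the $f_L$ are bounded in $L^1$ and tight. The functions $U_0(z)(f_L-f_{L'})$ are bounded and tend to zero locally uniformly as $L,L'\to\infty$, uniformly in $\eps$. The vector $(\mathsf X_z,\mathsf P_z)$ is tight uniformly in $\eps$. By \eqref{eq:second}, $u^{P,L}(x)$ is therefore Cauchy in $L^2(\Omega)$ as $P,L\to\infty$, uniformly in $\eps$ and locally uniformly in $x$. Its limit defines $u^\eps_f(z,x)$, and agrees almost everywhere with $U(z)f$ when $f\in\mathcal S$.

We have $u^{P,L}(r+\eps x)=(2\pi\eps)^{-d/2}\langle g_{r,x},U(z)f_L\rangle$, where
\begin{equation}\label{eq:g}
 g_{r,x}(x'')=(2\pi\eps)^{-d/2}\int e^{ip\cdot(x''-r-\eps x)/\eps}\varphi(p/P)\,\dd p .
\end{equation}
These functions are admissible. The limit measure of $|g_{r',x'}\rangle\langle g_{r,x}|$ is $\delta_r\otimes e^{ip\cdot(x-x')}\varphi(p/P)^2\dd p$ if $r=r'$, and zero otherwise. By Theorem \ref{thm:prop}, $u^{P,L}(r+\eps x)$ converges stably, jointly in $(f,r,x)$, and with moments up to order four. The limit is \eqref{eq:limit} with the extra factor $\varphi(x'/L)\varphi(p/P)$ in the integrand. Since $\E K_z$ is a Gaussian density, this limit tends to $\phi_f$ in $L^2$ as $P,L\to\infty$. The uniform approximation above then gives the stable convergence of $u_f^\eps$ and the convergence of its moments up to order two.

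If $f\in\mathcal S$, the cutoff in $L$ is unnecessary. If also $d<\alpha$, Lemma \ref{lem:high} in Appendix \ref{app:high} shows that the cutoff in $P$ can be removed in $L^4(\Omega)$, uniformly in $\eps$. Hence $|u^\eps_f(z,r+\eps x)|^4$ is uniformly integrable. \qed

\subsection{Proof of Theorem \ref{thm:random}}

We may assume $\rho_\mu\in L^2(\Omega)$, since otherwise $\sV_\mu=\infty$. We compute the first Wiener chaos of $\rho_\mu$. Let $\psi(s,q)$ be bounded with compact support, and let $\mathsf H=\int_0^z\int\psi\,\hat B(\dd s,\dd q)$. For $\zeta=(x,p)$, \eqref{eq:mild} and \eqref{eq:mean} with $\eps=0$ give
\begin{align*}
 \E\big[\chi_{\delta_\zeta}(z,k,y)\bar{\mathsf H}\big]=-\int_0^z\int(q\cdot y_s)\,&e^{i(y-zk+sq)\cdot p-i(k-q)\cdot x}\\
 &\times e^{-\frac12\int_0^z\lambda_0(y-(z-t)k+(s-t)_+q)\dd t}\,\bar\psi\,\Phi\,\dd q\,\dd s .
\end{align*}
This is a Schwartz function of $(k,y)$. It is the Fourier transform of the continuous function $\E[K_z(\zeta;\cdot)\bar{\mathsf H}]$. We invert the transform and integrate over the final momentum, which sets $y=0$. We then integrate against $\mu$. Fubini's theorem applies because $K_z\ge0$ and $\E[\rho_\mu|\mathsf H|]<\infty$. The result is
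\[
 \E[\rho_\mu(z,r)\bar{\mathsf H}]=\int_0^z\int(z-s)\,h(s,q)\,\bar\psi(s,q)\,\Phi(q)\,\dd q\,\dd s,
\]
where
\[
 h(s,q)=\int e^{iq\cdot(x+sp)}\int(q\cdot k)\,e^{ik\cdot(r-x-zp)}e^{-\frac12\int_0^z\lambda_0((z-t)k-(s-t)_+q)\dd t}\,\frac{\dd k}{(2\pi)^d}\,\mu(\dd\zeta).
\]
Since $\E\mathsf H=0$ and $\E|\mathsf H|^2=\iint|\psi|^2\Phi$, optimizing over $\psi$ gives
\begin{equation}\label{eq:chaos}
 \Var\rho_\mu(z,r)\ge\int_0^z\int(z-s)^2|h(s,q)|^2\,\Phi(q)\,\dd q\,\dd s .
\end{equation}
The $k$-integral has Gaussian decay in $r-x-zp$, locally uniformly in $(s,q)$. Hence $h$ is continuous on $[0,z]\times\Rm^d$. With $\bar\rho=\E\rho_\mu(z,\cdot)>0$, we find
\[
 h(z,q)=-iq\cdot\nabla_r\big(e^{iq\cdot r}\bar\rho(r)\big)=e^{iq\cdot r}\big(|q|^2\bar\rho(r)-iq\cdot\nabla\bar\rho(r)\big),
\]
which is nonzero for $q\ne0$. The right side of \eqref{eq:chaos} is therefore positive. For $\mu=\dd x\otimes\delta_0$, the $x$-integral sets $k=q$. With $\tau=z-s$, this gives $|h|=|q|^2\exp(-\frac12\tau^2(s+\frac\tau3)\lambda_0(q))$, and \eqref{eq:lower} follows. \qed

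\subsection{Proofs of Corollaries \ref{cor:int} and \ref{cor:pc}}

\begin{proof}[Proof of Corollary \ref{cor:int}]
Given $\mathcal F$, the variable $\phi_f(z,r,0)$ is circular Gaussian with variance $\rho(z,r)$. Its squared modulus is thus $\rho\mathsf E$, whose scintillation index is $2\E\rho^2/(\E\rho)^2-1=1+2\sV_\mu$. This exceeds one by Theorem \ref{thm:random}, so the law is not exponential. The claims on $\mathsf S^\eps$ follow from Theorem \ref{thm:field} and Fatou's lemma.

Let $\bar\Psi(r)$ be the inner integral on the right of \eqref{eq:hist}. For $r\ne r'$, stable convergence and conditional independence show that
\[
 \E\big[(\Psi(I^\eps(z,r))-\bar\Psi(r))(\Psi(I^\eps(z,r'))-\bar\Psi(r'))\big]\to0 .
\]
Integrating over $\mathcal O\times\mathcal O$ gives \eqref{eq:hist}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pc}]
For each $t$, the profile $u_0(\cdot;t)$ is a.s.\ a Schwartz function, and $t\mapsto u_0(\cdot;t)$ is continuous in $L^4(\Omega;H^2)$. We condition on the source and apply Theorem \ref{thm:field} to the profiles $u_0(\cdot;t_j)$. This gives the finite dimensional limits of $t\mapsto u^\eps(z,r;t)$. By Lemma \ref{lem:high}, this process is continuous in $L^4(\Omega)$ uniformly in $\eps$. Approximating the time average by Riemann sums gives the convergence in law.

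The same lemma justifies dominated convergence in the source variables. Let $\rho_{jl}=\int u_0(x;t_j)\bar u_0(x;t_l)\varkappa(x)\dd x$. Then $\E|u^\eps(z,r;t)|^2\to\E\rho_\mu$, and
\begin{align*}
 \E\big[|u^\eps(z,r;t_1)|^2|u^\eps(z,r;t_2)|^2\big]&\to\E\big[\rho_{11}\rho_{22}+|\rho_{12}|^2\big]\\
 &=\big(1+F(t_1-t_2)^2\big)\,\E\iint\big(J(x,x)J(x',x')+|J(x,x')|^2\big)\varkappa(x)\varkappa(x')\,\dd x\dd x' .
\end{align*}
The equality is the Gaussian summation rule for the source. The limit is finite, so $\sV_\mu<\infty$. Averaging over $t_1,t_2$ gives \eqref{eq:ST}. The bound on $\mathsf C$ follows from $|J(x,x')|^2\le J(x,x)J(x',x')$. As $\theta\to0$, the diagonal of $J$ does not change and $J(x,x')\to0$ for $x\neq x'$. Thus $\mathsf C\to0$ by dominated convergence.
\end{proof}

\section{Conclusions and possible extensions}\label{sec:concl}

In a medium with a steep spectrum, fully developed speckle is a Gaussian field modulated by the density of rays. This gives a derivation of the compound model from the It\^o-Schr\"odinger equation. It also separates scintillation into a diffractive part, which partial coherence removes, and a refractive part, which it does not.

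Several questions are not settled here. We characterize $\rho$ through \eqref{eq:liou} but do not compute its law, so we do not know how close it is to the gamma law assumed in the $K$ distribution. We give no rate of convergence. For plane waves, and for $d\ge\alpha$, we prove convergence in law but only a lower bound on the pointwise scintillation index. Hypothesis \ref{hyp} excludes an inner scale and an infinite outer scale. It also excludes the Kolmogorov exponent $\alpha=5/3$, for which saturation at one is expected \cite{AP}.

\appendix

\section{Proof of Lemma \ref{lem:local}}\label{app:local}

We use the weight $\Theta=(|\nabla\cP|^2+|\nabla^2\cP|^2)^{1/2}$, a variant of H\"ormander's function $\tilde P$ \cite{Hor}. Since $\nabla^2\cP$ is constant, $|\nabla\Theta|+|\nabla^2\Theta|\le C\Theta$. Write
\[
 f=A_1(D)f+A_2(D)\cP(D)f,\qquad A_1=\frac{\Theta}{\Theta+iM\cP},\qquad A_2=\frac{iM}{\Theta+iM\cP}.
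\]
The denominator has modulus at least $\Theta$, and its first and second derivatives are bounded by $CM\Theta$. Hence $A_2$ and its derivatives up to order two are bounded by $CM^3/\Theta_0$. Multiplication by $A_2$ is then bounded on $H^2$, and by duality on $H^{-2}$. In the variable $X$, this reads
\[
 \|\langle X\rangle^{-2}A_2(D)g\|\le CM^3\Theta_0^{-1}\|\langle X\rangle^{-2}g\| ,
\]
which accounts for the second term in the lemma.

Let $\mathcal Q$ be a unit cube in frequency space with center $\eta_0$. On $\mathcal Q$, $\Theta$ is comparable to $\Theta(\eta_0)$. In a suitable direction, the polynomial $\cP/\Theta(\eta_0)$ has a first or a second derivative bounded below by $c$ throughout $\mathcal Q$. Indeed, either its Hessian is not small, or its gradient is nearly constant and of length close to one. The one dimensional sublevel set estimate gives $|\{|\cP|\le t\Theta\}\cap\mathcal Q|\le Ct^{1/2}$. Since $|A_1|\le\min(1,\Theta/(M|\cP|))$, a dyadic summation yields $\int_{\mathcal Q}|A_1|^2\le CM^{-1/2}$.

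If $g$ is supported in $|X|\le3$, the Sobolev inequality on the cubes of a unit tiling gives $\sum_{\mathcal Q}\sup_{\mathcal Q}|\hat g|^2\le C\|\hat g\|_{H^n}^2\le C\|g\|^2$. Therefore $\|\bar A_1(D)g\|\le CM^{-1/4}\|g\|$. By duality, $\|\one_{|X|\le3}A_1(D)f\|\le CM^{-1/4}\|f\|$. \qed

\section{Large transverse wavenumbers}\label{app:high}

\begin{lemma}\label{lem:high}
Let $d<\beta<\alpha$ and $f\in\mathcal S$. Uniformly in $\eps$, $x$ and $P\ge8$,
\[
 \|u_f^\eps(z,x)\|_{L^4(\Omega)}\le C\|f\|_{H^2},\qquad \big\|u^\eps_f(z,x)-[\varphi(\eps D/P)U(z)f](x)\big\|_{L^4(\Omega)}\le CP^{(d-\beta)/2}\|f\|_{H^2}.
\]
\end{lemma}
\begin{proof}
Let $w\ge1$ satisfy $|\nabla w|+|\nabla^2w|\le C_0w$ and $w(p+h)\le C_0\langle h\rangle^\beta w(p)$. Set $\mathsf e(s)=\langle\psi,w(\eps D)\psi\rangle$ with $\psi=U(s)f$. We claim that
\begin{equation}\label{eq:weight}
 \E\,\mathsf e(s)^2\le C\,\mathsf e(0)^2,\qquad s\le z,
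\end{equation}
with a constant that depends on $w$ only through $C_0$. Replacing $w$ by $(1+\eta)w/(1+\eta w)$ and letting $\eta\to0$, we may assume that $w$ is bounded. By It\^o's formula, the drift of $\mathsf e$ is $\langle\psi,w_1(\eps D)\psi\rangle$, where
\[
 w_1(p)=\frac1{2\eps^2}\int\big(w(p+\eps q)+w(p-\eps q)-2w(p)\big)\Phi(q)\,\dd q .
\]
Its quadratic variation has density $\eps^{-2}\int|\langle\psi,[w(\eps D),e^{iq\cdot x}]\psi\rangle|^2\Phi(q)\dd q$. The assumptions on $w$ give
\begin{align*}
 |w(p+h)+w(p-h)-2w(p)|&\le C\min(|h|,1)^2\langle h\rangle^\beta w(p),\\
 |w(p+h)-w(p)|^2&\le C\min(|h|,1)^2\langle h\rangle^\beta w(p)w(p+h).
\end{align*}
Moreover $\eps^{-2}\int\min(\eps|q|,1)^2\langle\eps q\rangle^\beta\Phi\,\dd q\le C$, since $\beta<\alpha$ and $\alpha>2$. The drift is thus bounded by $C\mathsf e$ and the density of the quadratic variation by $C\mathsf e^2$. Gronwall's lemma gives \eqref{eq:weight}.

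Now let $g$ be defined by \eqref{eq:g}, centered at $x$, with $\varphi(p/2P)-\varphi(p/P)$ in place of $\varphi(p/P)$. Its momenta satisfy $|p|\ge P$, and $\|g\|\le CP^{d/2}$. Let $\psi=U(z/2)f$, $\psi'=U(z,z/2)^*g$, and $\Pi=\one_{|\eps D|\le P/2}$. Then
\[
 \langle g,U(z)f\rangle=\langle g,U(z,z/2)(1-\Pi)\psi\rangle+\langle\Pi\psi',U(z/2)f\rangle .
\]
By \eqref{eq:weight} with $w=\langle p\rangle^\beta$, we have $\E\|(1-\Pi)\psi\|^4\le CP^{-2\beta}\|f\|_{H^2}^4$. Next, let $\omega$ be smooth and nondecreasing, with $\omega(t)=1$ for $t\le0$ and $\omega(t)=t^\beta$ for $t\ge2$. Reciprocity and \eqref{eq:weight} with $w=\omega(P-\langle p\rangle)$ give $\E\|\Pi\psi'\|^4\le CP^{-2\beta}\|g\|^4$.

We apply \eqref{eq:L4} to the first term conditionally on $\psi$, and to the second conditionally on $\psi'$. This gives
\[
 (2\pi\eps)^{-d/2}\|\langle g,U(z)f\rangle\|_{L^4(\Omega)}\le CP^{(d-\beta)/2}\|f\|_{H^2}.
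\]
Summing over $P,2P,4P,\dots$ proves the second bound of the lemma. The first follows from the second with $P=8$ and from \eqref{eq:L4}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AAP} M.~A. Al-Habash, L.~C. Andrews, and R.~L. Phillips, \emph{Mathematical model for the irradiance probability density function of a laser beam propagating through turbulent media}, Opt. Eng., 40 (2001).
\bibitem{AP} L.~C. Andrews and R.~L. Phillips, \emph{Laser Beam Propagation through Random Media}, 2nd ed., SPIE Press, 2005.
\bibitem{AtP} A.~Athanassoulis and T.~Paul, \emph{Strong and weak semiclassical limit for some rough Hamiltonians}, Math. Models Methods Appl. Sci., 22 (2012).
\bibitem{BN1} G.~Bal and A.~Nair, \emph{Complex Gaussianity of long-distance random wave processes}, arXiv:2402.17107.
\bibitem{BN2} G.~Bal and A.~Nair, \emph{Long distance propagation of light in random media with partially coherent sources}, arXiv:2406.05252.
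\bibitem{BN3} G.~Bal and A.~Nair, \emph{Long distance propagation of wave beams in paraxial regime}, arXiv:2409.09514.
\bibitem{BN4} G.~Bal and A.~Nair, \emph{Complex Gaussianity and spatio-frequential memory effect of random wave processes}, arXiv:2510.09402.
\bibitem{BGK} D.~Bernard, K.~Gaw\k{e}dzki, and A.~Kupiainen, \emph{Slow modes in passive advection}, J. Stat. Phys., 90 (1998).
\bibitem{DP} D.~A. Dawson and G.~C. Papanicolaou, \emph{A random wave process}, Appl. Math. Optim., 12 (1984).
\bibitem{ED} G.~L. Eyink and T.~D. Drivas, \emph{Quantum spontaneous stochasticity}, arXiv:1509.04941.
\bibitem{Fann} A.~C. Fannjiang, \emph{White-noise and geometrical optics limits of Wigner-Moyal equation for wave beams in turbulent media}, Comm. Math. Phys., 254 (2005).
\bibitem{GGM} L.~Galeati, F.~Grotto, and M.~Maurelli, \emph{Anomalous regularization in Kraichnan's passive scalar model}, arXiv:2407.16668.
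\bibitem{GS09} J.~Garnier and K.~S{\o}lna, \emph{Coupled paraxial wave equations in random media in the white-noise regime}, Ann. Appl. Probab., 19 (2009).
\bibitem{GS16} J.~Garnier and K.~S{\o}lna, \emph{Fourth-moment analysis for wave propagation in the white-noise paraxial regime}, Arch. Ration. Mech. Anal., 220 (2016).
\bibitem{GS22} J.~Garnier and K.~S{\o}lna, \emph{Scintillation of partially coherent light in time-varying complex media}, J. Opt. Soc. Am. A, 39 (2022).
\bibitem{GN} J.~Goodman and R.~Narayan, \emph{Slow pulsar scintillation and the spectrum of interstellar electron density fluctuations}, Mon. Not. R. Astron. Soc., 214 (1985).
\bibitem{Goodman} J.~W. Goodman, \emph{Some fundamental properties of speckle}, J. Opt. Soc. Am., 66 (1976).
\bibitem{GK} Y.~Gu and T.~Komorowski, \emph{Gaussian fluctuations from random Schr\"odinger equation}, Comm. Partial Differential Equations, 46 (2021).
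\bibitem{Hor} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators II}, Springer, 1983.
\bibitem{JJ} E.~Jakeman and J.~H. Jefferson, \emph{Scintillation in the Fresnel region behind a sub-fractal diffuser}, Optica Acta, 31 (1984).
\bibitem{JP} E.~Jakeman and P.~N. Pusey, \emph{Significance of $K$ distributions in scattering experiments}, Phys. Rev. Lett., 40 (1978).
\bibitem{LJR} Y.~Le Jan and O.~Raimond, \emph{Integration of Brownian vector fields}, Ann. Probab., 30 (2002).
\bibitem{LP} P.-L. Lions and T.~Paul, \emph{Sur les mesures de Wigner}, Rev. Mat. Iberoamericana, 9 (1993).
\bibitem{Nash} J.~Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math., 80 (1958).
\bibitem{Rino} C.~L. Rino, \emph{A power law phase screen model for ionospheric scintillation: 2. Strong scatter}, Radio Sci., 14 (1979).
\bibitem{Rowan} K.~Rowan, \emph{On anomalous diffusion in the Kraichnan model and correlated-in-time variants}, arXiv:2311.12147.
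\end{thebibliography}

\end{document}
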